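# Adjoint Jordan blocks for types B and D in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple algebraic group of type $B_\ell$ or $D_\ell$, of any isogeny type, over an algebraically closed field of characteristic two. We determine the Jordan form of $\operatorname{Ad}(u)$ for every unipotent $u\in G$, and of $\operatorname{ad}(e)$ for every nilpotent $e\in\operatorname{Lie}(G)$. With earlier work, this completes the determination of adjoint Jordan blocks for all simple algebraic groups in all characteristics.

## 1. Introduction

### 1.1. The problem and previous results

Let $G$ be a simple algebraic group over an algebraically closed field $K$, with Lie algebra $\mathfrak g$. What are the Jordan forms of $\operatorname{Ad}(u)$ for unipotent $u\in G$, and of $\operatorname{ad}(e)$ for nilpotent $e\in\mathfrak g$? These are Problems 1.1 and 1.2 of Korhonen [K5]. The answers are known in the following cases.

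- Exceptional types, by Lawther [L], Stewart [S] and Korhonen–Stewart–Thomas [KST].
- Type $A$, by Korhonen [K1, K3].
- Types $B$, $C$, $D$ in characteristic other than two, where $\mathfrak g$ is an exterior or symmetric square.
- Type $C$ in characteristic two, by Korhonen [K4, K5].

This leaves types $B$ and $D$ in characteristic two. For $G=\mathrm{SO}(V)$ we have $\mathfrak g\cong\Lambda^2V$, so the answer follows from Gow–Laffey [GL] and [K4]. The Jordan blocks of unipotent elements on the largest composition factor of $\Lambda^2V$ were found in [K2]. The isogenies are inseparable, however, and these results do not cover the spin groups, the half-spin groups, or the adjoint groups of type $D$. To my knowledge those cases have remained open. We settle all of them.

### 1.2. Notation

From now on $\operatorname{char}K=2$. Let $(V,Q)$ be a nondegenerate quadratic space with polar form $\langle\,,\rangle$. Its dimension is $2\ell+1$ (type $B$, $\ell\ge2$) or $2\ell$ (type $D$, $\ell\ge3$). In type $B$ the polar form has a one-dimensional radical $R=Kv_0$.

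A choice of mutually orthogonal hyperbolic pairs $(v_i,v_{-i})$, $1\le i\le\ell$, identifies the cocharacter lattice of a maximal torus of $\mathrm{SO}(V)$ with $\mathbb Z^\ell=\bigoplus\mathbb Z\varepsilon_i$. Put $\omega=(\frac12,\dots,\frac12)$. The groups $G$ and their cocharacter lattices $Y$ are as follows.

| $G$ | $Y$ |
|---|---|
| $\mathrm{SO}(V)$ | $\mathbb Z^\ell$ |
| $\mathrm{Spin}(V)$ | $\Gamma_\ell=\{y\in\mathbb Z^\ell:\sum y_i\text{ even}\}$ |
| $\mathrm{PSO}(V)$, adjoint of type $D$ | $\Gamma_\ell^*=\mathbb Z^\ell+\mathbb Z\omega$ |
| half-spin $H^+$ (type $D$, $\ell$ even) | $\Gamma_\ell^+=\Gamma_\ell+\mathbb Z\omega$ |
| half-spin $H^-$ (type $D$, $\ell$ even) | $\Gamma_\ell^-=\Gamma_\ell+\mathbb Z(\omega-\varepsilon_1)$ |

The group $\mathrm{SO}(V)$ acts on each $G$ and $\mathfrak g$ through the adjoint group. Central isogenies induce bijections on unipotent elements and on nilpotent elements [KST, Lemma 2.3]. So it suffices to study the action on $\mathfrak g$ of an element $x$ that is either a unipotent $u\in\mathrm{SO}(V)$ or a nilpotent $e\in\mathfrak{so}(V)$. Put $X=u-1$ or $X=e$ accordingly.

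We write the Jordan type of $X$ on a module $M$ as a formal sum $[M]$ of symbols $J_d$, one for each block of size $d$. Set $J_0=0$ and
$$\partial_d=J_d-J_{d-1}\qquad(d\ge1).$$
Let $\tau(n)$ be the largest power of $2$ dividing $n$, with $\tau(0)=\infty$.

Our formulas express $[\mathfrak g]$ in terms of $[\Lambda^2V]$. The latter is computed by the following known rules of Green, Fossum, Gow–Laffey and Korhonen, collected in [K4, §1]. Let $n\ge2$, and let $q$ be the power of $2$ with $q/2<n\le q$. Then
$$\Lambda^2J_n=\Lambda^2J_{q-n}+\begin{cases}(n-q/2-1)J_q+J_{3q/2-n}&\text{for }u,\\ (n-q/2)J_{q-1}&\text{for }e.\end{cases}\tag{1}$$
Let $m\le n$. If $m+n>q$, then $J_m\otimes J_n=(m+n-q)J_q+J_{q-m}\otimes J_{q-n}$. Otherwise $J_m\otimes J_n$ is obtained from $J_m\otimes J_{q-n}$ by replacing each $J_d$ with $J_{q-d}$.

We use Hesselink's classification ([H]; see also [LS] and [KST, §2.3]). Under $x$, the space $V$ is an orthogonal sum of modules from the following list. Each is unique up to isometry.

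- $W(m)$ is the sum of two totally singular Jordan blocks of size $m$.
- $V(2n)$ is a single Jordan block of size $2n$. It occurs only for $u$.
- $W_l(m)$, for $(m+1)/2<l\le m$, has two blocks of size $m$, and $l$ is least such that $Q\circ e^l=0$. It occurs only for $e$.
- In type $B$, one summand contains the radical. For $u$ it is $R$. For $e$ it is a module $D(m)$, $m\ge1$, with blocks of sizes $m$ and $m-1$.

In type $D$ the number of summands $V(2n)$ is even.

Call $x$ **very even** if every summand is a $W(m)$ with $m$ even. In that case we choose the basis so that $v_1,\dots,v_\ell$ and $v_{-1},\dots,v_{-\ell}$ span $x$-stable subspaces. This fixes the labels $H^\pm$. For other elements the labels will not matter.

### 1.3. The new results

Let $u$ be unipotent, with summands $W(m_i)$ and $V(2n_1),\dots,V(2n_s)$, together with $R$ in type $B$. Define:

- $\kappa$, the minimum of all the $\tau(m_i)$ and $\tau(n_j)$;
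- $\rho$, the maximum of the $\tau(n_j)$, with $\rho=0$ if $s=0$;
- $\delta\in\{0,1\}$, the parity of $\#\{j:\tau(n_j)=\rho\}$;
- $\delta'\in\{0,1\}$, the parity of $\ell/\kappa$.

Call $u$ **pure** if $s>0$, every $\tau(n_j)$ equals $\kappa$, and every $\tau(m_i)$ exceeds $\kappa$.

**Theorem A.** *If $u$ is pure, then $[\mathfrak g]=[\Lambda^2V]$ for every $G$. Suppose that $u$ is not pure.*

1. *If $G=\mathrm{Spin}(V)$ (type $B$ or $D$) or $G=\mathrm{PSO}(V)$, then*
$$[\mathfrak g]=[\Lambda^2V]+\partial_{\rho+1}-\partial_\kappa .$$
2. *If $G=H^\pm$, then*
$$[\mathfrak g]=[\Lambda^2V]+\partial_{\rho+1}+\partial_{\rho+1+\delta}-\partial_\kappa-\partial_{\kappa-\delta'},$$
*with one exception: if $u$ is very even, $4\mid\ell$ and $G=H^-$, then $[\mathfrak g]=[\Lambda^2V]$.*

For nilpotent $e$, attach two numbers to each summand $U$.

| $U$ | $\rho(U)$ | $\kappa(U)$ |
|---|---|---|
| $W(m)$ | $1$ | $\tau(m)$ |
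| $W_l(m)$ | least power of $2$ dividing no integer $i$ with $m-l<i<l$ | $\tau(m)$ |
| $D(m)$ | least power of $2$ that is at least $m$ | $\tau(m(m-1))$ |

In this case put $\rho=\max_U\rho(U)$ and $\kappa=\min_U\kappa(U)$.

**Theorem B.** *Let $e$ be nilpotent.*

1. *If $G=\mathrm{Spin}(V)$ (type $B$ or $D$) or $G=\mathrm{PSO}(V)$, then*
$$[\mathfrak g]=[\Lambda^2V]+\partial_\rho-\partial_\kappa .$$
2. *If $G=H^\pm$, then $[\mathfrak g]=[\Lambda^2V]+c\,(\partial_\rho-\partial_\kappa)$, where*
$$c=\begin{cases}0&\text{if $e$ is very even, $4\mid\ell$ and }G=H^-,\\ 1&\text{if $e$ is very even and }\ell\equiv2\pmod 4,\\ 2&\text{otherwise.}\end{cases}$$

**Corollary C.** *Let $\lambda_1\ge\lambda_2\ge\cdots$ be the Jordan block sizes of $x$ on $V$. The centralizer of $x$ in $\mathfrak g$ has dimension*
$$\sum_i\big((i-1)\lambda_i+\lfloor\lambda_i/2\rfloor\big)+\mu,$$
*where $\mu$ is the total coefficient of $\partial_1$ in the above expression for $[\mathfrak g]-[\Lambda^2V]$.*

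*Proof.* The dimension is the number of Jordan blocks. The module $J_m\otimes J_n$ has $\min(m,n)$ blocks, and $\Lambda^2J_n$ has $\lfloor n/2\rfloor$ blocks by (1). Adding $\partial_d$ changes the number of blocks only when $d=1$. ∎

### 1.4. Method

We build on the idea of [K1]. That paper compares Jordan forms across an invariant hyperplane and an invariant line. It locates the affected block using a subspace of dimension prime to $p$ that is stable under a power $u^{p^\alpha}$.

For unipotent elements we use all the translates of such subspaces at once. They define a torus normalized by $u$. Its Lie algebra is a direct summand of $\mathfrak g$ and carries all the dependence on the isogeny type. For nilpotent elements, a grading turns the same comparison into a problem about finite differences.

## 2. Two preliminary facts

The type $[M]$ is determined by the ranks of the powers $X^k$, $k\ge0$. The term $\partial_d$ contributes $\mathbf 1_{k<d}$ to the rank of $X^k$. The next lemma is [K1, Lemma 3.3] and its dual.

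**Lemma 1.** *Let $X$ be a nilpotent operator on $M$.*

(a) *If $N$ is a stable hyperplane and $d$ is least with $\ker X^d\not\subseteq N$, then $[M]-[N]=\partial_d$.*

(b) *If $0\ne z\in\ker X$ and $d$ is greatest with $z\in X^{d-1}M$, then $[M]-[M/Kz]=\partial_d$.*

*Proof.* On passing to $N$, the rank of $X^k$ drops by one if $\ker X^k\subseteq N$ and is otherwise unchanged. On passing to $M/Kz$, it drops by one if $z\in X^kM$ and is otherwise unchanged. ∎

Write $\mathfrak g_Y$ for the Lie algebra of the group with cocharacter lattice $Y$. In type $D$ there is an isomorphism of modules for the adjoint group
$$(\mathfrak g_Y)^*\cong\mathfrak g_{Y^*},\tag{2}$$
where $Y^*$ is the dual lattice. Indeed, normalize the invariant form in characteristic zero so that coroots have square length $2$. It then pairs the Chevalley lattices $Y\oplus\bigoplus_\alpha\mathbb Ze_\alpha$ and $Y^*\oplus\bigoplus_\alpha\mathbb Ze_\alpha$ perfectly.

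Duality preserves Jordan types, so the statements for $\mathrm{PSO}(V)$ follow from those for $\mathrm{Spin}(V)$. We also note that
$$(\Gamma_\ell^\pm)^*=\Gamma_\ell^\pm\ \text{ if }4\mid\ell,\qquad(\Gamma_\ell^\pm)^*=\Gamma_\ell^\mp\ \text{ if }\ell\equiv2\pmod4.\tag{3}$$

## 3. Unipotent elements: reduction to a signed permutation

A *positive cycle* of length $q$ is a signed permutation
$$\varepsilon_a\mapsto\varepsilon_{a+1}\mapsto\dots\mapsto\varepsilon_{a+q-1}\mapsto\varepsilon_a.$$
A *negative cycle* is defined in the same way, with last image $-\varepsilon_a$. Put $\varepsilon_{-a}=-\varepsilon_a$.

The induced modules in the next proof also appear in [K2]. For regular unipotent elements normalizing tori, compare [MT].

**Lemma 2.** *There is a decomposition*
$$V=(U_1\oplus U_{-1})\perp\dots\perp(U_r\oplus U_{-r})\quad(\perp R\text{ in type }B)$$
*in which the $U_{\pm a}$ are totally singular of odd dimension $\ell_a$ and are permuted by $u$. Define a signed permutation $w$ by $w\varepsilon_a=\varepsilon_b$ when $uU_a=U_b$. The decomposition can be chosen so that each $W(m)$ contributes a positive cycle of length $\tau(m)$ to $w$, and each $V(2n)$ contributes a negative cycle of length $\tau(n)$.*

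*Proof.* We treat each summand separately.

Write $W(m)=E\oplus E^*$, where $E=K[\xi]/(\xi-1)^m$ and $u$ acts as $\xi$. Put $q=\tau(m)$. Since $(\xi-1)^m=(\xi^q-1)^{m/q}$, the space $E$ is the direct sum of the images of $\xi^iK[\xi^q]$ for $0\le i<q$. These have odd dimension $m/q$, and $u$ permutes them cyclically. Take them as the $U_a$, and take the dual decomposition of $E^*$ as the $U_{-a}$.

For $V(2n)$, by uniqueness it suffices to construct one suitable isometry with a single unipotent Jordan block.

Suppose first that $n$ is odd. Put $\sigma=\xi+\xi^{-1}$, and let a bar denote the involution $\xi\mapsto\xi^{-1}$ of $K[\xi^{\pm1}]$. Every element is uniquely $p=f+g\xi$ with $f,g\in K[\sigma]$, and
$$p\bar p=f^2+g^2+\sigma fg.$$
Let $Q(p)$ be the coefficient of $\sigma^n$ in $p\bar p$. As $n$ is odd, this is the coefficient of $\sigma^{n-1}$ in $fg$. So $Q$ descends to a nondegenerate quadratic form on
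$$B_n=K[\xi^{\pm1}]/(\sigma^n)=K[\xi]/(\xi-1)^{2n}.$$
Multiplication by $\xi$ is an isometry with a single unipotent Jordan block.

Let $U$ be the image of $K[\xi^{\pm2}]$ in $B_n$. It is totally singular, since $p\bar p\in K[\sigma^2]$ for $p\in K[\xi^{\pm2}]$. We have $B_n=U\oplus\xi U$, and $\xi$ interchanges these two subspaces of dimension $n$.

For general $n$, put $q=\tau(n)$. On the orthogonal sum of $q$ copies of $B_{n/q}$, define
$$u(p_1,\dots,p_q)=(\xi p_q,p_1,\dots,p_{q-1}).$$
This isometry is unipotent and has the cyclic vector $(1,0,\dots,0)$, so it has one Jordan block. It permutes the copies of $U$ and $\xi U$ as a negative cycle of length $q$. ∎

Choose the hyperbolic basis so that the $v_i$ with $i>0$ lie in the $U_a$ with $a>0$, and the $v_{-i}$ lie in the $U_{-a}$. For very even $u$ this agrees with our convention on $H^\pm$. Since $n\equiv\tau(n)\pmod{2\tau(n)}$ for all $n\geq 1$, we have
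$$r\equiv\ell\pmod{2\kappa}.\tag{4}$$

For $Y=\mathbb Z^\ell,\Gamma_\ell,\Gamma_\ell^\pm$, put $Y'=\mathbb Z^r,\Gamma_r,\Gamma_r^\pm$ respectively. Put $P=\mathbb Z^r\otimes K$.

**Proposition 3.** *With $u$ acting on the left and $w$ on the right,*
$$[\mathfrak g_Y]-[\Lambda^2V]=[Y'\otimes K]-[P].$$

*Proof.* The decomposition divides the $\ell$ coordinates into $r$ blocks of sizes $\ell_a$. Let $A\subseteq\mathbb Q^\ell$ consist of the vectors that are constant on each block, and identify $A$ with $\mathbb Q^r$ by these constants. As every $\ell_a$ is odd, an integer vector in $A$ has coordinate sums of the same parity in $\mathbb Z^\ell$ and in $\mathbb Z^r$. Also $\omega\in A$. Hence $Y\cap A=Y'$.

Let $S\le G$ be the torus with cocharacter lattice $Y\cap A$. These tori correspond under the isogenies. In $\mathrm{SO}(V)$, the torus $S$ consists of the maps that act by scalars $t_a^{\pm1}$ on the $U_{\pm a}$. So for every $G$, the element $u$ normalizes $S$ and acts on $\operatorname{Lie}(S)=Y'\otimes K$ through $w$.

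The Levi subgroup $L=C_G(S)$ has root system $\prod_aA_{\ell_a-1}$. Its coroot lattice $Y_L$ consists of the integer vectors with sum zero on each block.

Put $N=\prod_a\ell_a$, which is odd. For $y\in Y$, let $\bar y\in A$ be its blockwise average. The differences of the coordinates of $y$ are integers, so $N(y-\bar y)\in Y_L$. Consequently $N\bar y\in Y\cap A$. Thus $(Y\cap A)\oplus Y_L$ has odd index in $Y$, and
$$Y\otimes K=(Y'\otimes K)\oplus(Y_L\otimes K).$$

We obtain a $u$-stable decomposition
$$\mathfrak g=\operatorname{Lie}(S)\oplus\mathfrak l'\oplus\mathfrak n.$$
Here $\mathfrak n$ is the sum of the nontrivial $S$-weight spaces. The summand $\mathfrak l'$ is the sum of $Y_L\otimes K$ and the root spaces of $L$. It is $u$-stable because it is the image of the Lie algebra of the simply connected cover of $[L,L]$.

The differential of $\mathrm{Spin}(V)\to G$ is $u$-equivariant. It is bijective on each root space and on $Y_L\otimes K$. So the $u$-module $\mathfrak l'\oplus\mathfrak n$ does not depend on $G$.

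Finally, $\operatorname{Lie}(\mathrm{SO}(V))\cong\Lambda^2V$ in both types, by $v\wedge v'\mapsto\langle v',\cdot\rangle v+\langle v,\cdot\rangle v'$. Comparing $G$ with $\mathrm{SO}(V)$ gives the result. ∎

## 4. Proof of Theorem A

We compute $[Y'\otimes K]-[P]$, with $X=w-1$. Let $q_c$ be the length of the cycle $c$ of $w$. Each $q_c$ is a power of $2$, and there are $s$ negative cycles. The shortest cycle has length $\kappa$, and the longest negative cycle, if there is one, has length $\rho$.

### Step 1: an auxiliary module

Let $C$ have basis $z,h_1,\dots,h_r$, and put $h_{-a}=h_a+z$. Let $w$ fix $z$ and send $h_a$ to $h_b$ when $w\varepsilon_a=\varepsilon_b$. Then $C/Kz=P$.

Define an invariant functional by $\varphi(z)=0$ and $\varphi(h_a)=1$. The map
$$\iota:\Gamma_r\to C,\qquad\iota(y)=\sum_ay_ah_a+\Big(\tfrac12\sum_ay_a\Big)z$$
is $w$-equivariant. Its image contains $z$ and all $h_a+h_b$. By dimension, it induces an isomorphism $\Gamma_r\otimes K\cong\ker\varphi$.

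Write $h_c$ for the basis vector at the start of the cycle $c$. Then $C$ has a basis consisting of $z$ and the $X^ih_c$ with $0\le i<q_c$. Moreover
$$X^{q_c}h_c=\begin{cases}0&c\text{ positive},\\ z&c\text{ negative},\end{cases}\qquad X^{q_c-1}h_c=\sum_{a\in c}h_a .$$
So $z\in X^\rho C$, while $X^{\rho+1}C$ lies in the span of the positive cycles and does not contain $z$. Lemma 1(b) gives
$$[C]=[P]+\partial_{\rho+1}.\tag{5}$$

### Step 2: the spin lattice

Let $d$ be least such that $\varphi$ is nonzero on the kernel of $X^d$ in $C$. We claim that $d=\kappa+1$ if $u$ is pure, and $d=\kappa$ otherwise.

Write an element of $C$ as $v=\sum_cf_c(X)h_c+\mu z$, so that $\varphi(v)=\sum_cf_c(0)$. If $X^kv=0$, then projecting to $P$ shows that $f_c(0)=0$ whenever $q_c>k$. Hence $d\ge\kappa$. There are three cases.

- Some positive cycle $c$ has length $\kappa$. Then $v=h_c$ shows that $d=\kappa$.
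- Some negative cycle $c$ has length $\kappa<\rho$. Choose a negative cycle $c'$ of length $\rho$. Then $v=h_c+X^{\rho-\kappa}h_{c'}$ shows that $d=\kappa$.
- Otherwise $u$ is pure. If $X^\kappa v=0$, then $f_c(0)=0$ for all positive $c$. The coefficient of $z$ gives $\sum_{c\text{ neg}}f_c(0)=0$. So $\varphi(v)=0$. Taking $v=h_c$ with $c$ negative now shows that $d=\kappa+1$.

By Lemma 1(a),
$$[\Gamma_r\otimes K]=[P]+\partial_{\rho+1}-\partial_d.$$
In the pure case $\rho=\kappa$, so the correction vanishes. This proves Theorem A for $\mathrm{Spin}(V)$ and $\mathrm{PSO}(V)$.

### Step 3: a presentation of $\Gamma_r^+\otimes K$

Now assume type $D$ with $\ell$ even. Then $r$ and $s$ are even. Let $M=C\oplus K\hat\omega$, with
$$X\hat\omega=\eta:=\iota(w\omega-\omega)=\sum_{c\text{ neg}}h_c+\tfrac s2z.$$
Extend $\varphi$ by $\varphi(\hat\omega)=0$. It remains invariant because $\varphi(\eta)=s=0$ in $K$. Let $N$ be its kernel in $M$.

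The lattice $\Gamma_r^+$ is obtained from $\Gamma_r$ by adjoining one generator whose double is $2\omega\in\Gamma_r$. Therefore
$$\Gamma_r^+\otimes K\cong N/Kz_+,\qquad z_+:=\iota(2\omega)=\sum_cX^{q_c-1}h_c+\tfrac r2z.$$

The kernel of $X^k$ in $M$ fails to lie in $C$ exactly when $X^{k-1}\eta\in X^kC$. If $s=0$, this holds for $k=1$. If $s>0$, projection to $P$ shows that it requires $k\ge\rho+1$. In that case we also have $X^\rho\eta=\delta z$, $z\notin X^{\rho+1}C$ and $X^{\rho+1}\eta=0$. So in both cases Lemma 1(a) gives
$$[M]=[C]+\partial_{\rho+1+\delta}.\tag{6}$$

The number $d$ of Step 2 is unchanged when $C$ is replaced by $M$. For $s=0$ this is clear, since $X\hat\omega=0$ and $\varphi(\hat\omega)=0$. For $s>0$ we have $d-1\le\rho$, so the kernel of $X^{d-1}$ in $M$ lies in $C$. Hence
$$[N]=[M]-\partial_d.\tag{7}$$

### Step 4: the position of $z_+$

Let $d'$ be greatest with $z_+\in X^{d'-1}N$. Suppose that $X^k(v+\lambda\hat\omega)=z_+$, with $k\ge1$ and $v$ written as in Step 2. Projecting to $P$ gives, for each cycle $c$,
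$$X^kf_c+\lambda\,\mathbf 1_{c\text{ neg}}\,X^{k-1}\equiv X^{q_c-1}\pmod{X^{q_c}}.\tag{8}$$

Suppose that $k\ge\kappa$. Applying (8) to the cycles of length $\kappa$ shows that they are all negative, that $k=\kappa$, and that $\lambda=1$. Then (8) forces every negative cycle to have length $\kappa$, so $u$ is pure. Thus $d'\le\kappa+1$ always, and $d'\le\kappa$ if $u$ is not pure.

*Suppose that $u$ is pure.* Let $p$ be the number of positive cycles of length $\kappa+1$, and fix a negative cycle $c_0$. Put
$$v'=\hat\omega+\sum_{c\text{ pos}}X^{q_c-1-\kappa}h_c+p\,h_{c_0}.$$
Then $\varphi(v')=2p=0$, and
$$X^\kappa v'=\sum_cX^{q_c-1}h_c+\big(p+\mathbf 1_{\kappa=1}\tfrac s2\big)z.$$
If $\kappa=1$, then $r\equiv s+2p\pmod4$. If $\kappa\ge2$, then $p=0$ and $r\equiv s\kappa\equiv0\pmod{2\kappa}$. In both cases $X^\kappa v'=z_+$, so $d'=\kappa+1$.

Here $\delta=0$, since $s$ is even. So (5)–(7) and Lemma 1(b) give $[\Gamma_r^+\otimes K]=[P]$.

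*Suppose that $u$ is not pure.* We claim that $d'=\kappa-\delta'$. If $\kappa=1$, then $d'=1$ and $\delta'=0$.

Let $\kappa\ge2$, and take $k=\kappa-1$ in (8). If there is a negative cycle, the coefficient of $X^{\kappa-2}$ forces $\lambda=0$. In any case, the coefficient of $X^{\kappa-1}$ gives $f_c(0)=\mathbf 1_{q_c=\kappa}$. By (4), every solution therefore satisfies
$$\varphi(v+\lambda\hat\omega)=\#\{c:q_c=\kappa\}=r/\kappa=\delta'\quad\text{in }K.$$
When $4\mid r$, one solution is $v''=\sum_cX^{q_c-\kappa}h_c$.

If $\delta'=0$, then $4\mid r$ and $v''\in N$, so $d'=\kappa$.

If $\delta'=1$, there is no solution in $N$. However, $z_+\in X^{\kappa-2}N$. This is trivial for $\kappa=2$. For $\kappa\ge4$ we have $4\mid r$ and can use $Xv''\in N$. So $d'=\kappa-1$, which proves the claim.

Now (5)–(7) and Lemma 1(b) give
$$[\Gamma_r^+\otimes K]=[P]+\partial_{\rho+1}+\partial_{\rho+1+\delta}-\partial_\kappa-\partial_{\kappa-\delta'}.$$
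This proves Theorem A for $H^+$.

### Step 5: the other half-spin lattice

If $u$ is not very even, some signed permutation with an odd number of sign changes commutes with $w$. One can take a negative cycle of $w$, or the sign change on a positive cycle of length one. It interchanges $\Gamma_r^+$ and $\Gamma_r^-$, so the two Jordan types agree.

If $u$ is very even, then $r\equiv\ell\pmod4$ by (4). When $r\equiv2\pmod 4$, the two lattices are dual by (3), and again the types agree.

It remains to treat very even $u$ with $4\mid r$. As in Step 3, $\Gamma_r^-\otimes K$ is the quotient of $\ker(\varphi|_C)\oplus K\hat\omega'$ by the line spanned by
$$z_-=\iota(2\omega-2\varepsilon_1)=\sum_ah_a+z.$$
Here $X\hat\omega'=\iota(\varepsilon_1-w\varepsilon_1)=Xh_1$. Sending $\hat\omega'$ to $h_1$ therefore identifies $\Gamma_r^-\otimes K$ with $C/Kz_-$.

All cycles are positive, so $h_1,\dots,h_r$ span a submodule isomorphic to $P$. It is a complement to $Kz_-$. Thus $[\Gamma_r^-\otimes K]=[P]$, and Theorem A is proved. ∎

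## 5. Proof of Theorem B

### 5.1. Finite differences

Let $I$ be a finite interval of integers and let $k\ge1$. Let $\mathcal P_k(I)$ be the space of functions $f:I\to K$ whose $k$th difference vanishes:
$$\sum_{j=0}^k\binom kjf(i+j)=0\quad\text{whenever }i,\,i+k\in I.$$
These spaces increase with $k$ and are invariant under reflection of $I$.

**Lemma 4.** *Let $I$ have $m$ elements.*

(a) *Some $f\in\mathcal P_k(I)$ has nonzero sum if and only if $k\ge\tau(m)$.*

(b) *Some $f\in\mathcal P_k(I)$ vanishing at a prescribed endpoint has nonzero sum if and only if $k\ge\tau(m(m-1))$.*

(c) *Let $a\ge b\ge0$, and let $q$ be the least power of $2$ with no multiple in $(b,a]$. There is an even function $f\in\mathcal P_k([-a,a])$ with $f(0)=1$ and $f(i)=0$ for $|i|>b$ if and only if $k\ge q$.*

*Proof.* For (a) and (b), take $I=[0,m-1]$ with prescribed endpoint $0$. The space $\mathcal P_k(I)$ is spanned by the functions $i\mapsto\binom i{j-1}$ for $1\le j\le k$. Those with $j\ge2$ span the subspace vanishing at $0$. The sum of the $j$th function is $\binom mj$.

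By Lucas' theorem, the least $j\ge1$ with $\binom mj$ odd is $\tau(m)$. The least such $j\ge2$ is $\tau(m(m-1))$, and there is none if $m=1$. This proves (a) and (b).

For (c), note that $\mathcal P_q$ consists of the $q$-periodic functions. So the indicator function of the multiples of $q$ works for every $k\ge q$.

Conversely, suppose that $f$ exists for some $k<q$. Then $f\in\mathcal P_{q-1}$. All $\binom{q-1}j$ are odd, so any $q$ consecutive values of $f$ sum to zero. By minimality of $q$, some multiple $n$ of $q/2$ lies in $(b,a]$. The interval $[-n,n-1]$ splits into intervals of length $q$, so $f$ sums to zero on it. But $f$ is even, so this sum is $f(0)+f(-n)=1$, a contradiction. ∎

### 5.2. The Clifford model

Let $\mathcal C$ be the span of the products $vv'$, for $v,v'\in V$, in the Clifford algebra of $Q$. By the standard basis of that algebra,
$$\mathcal C\cong\big(K\oplus(V\otimes V)\big)\big/\operatorname{span}\{v\otimes v-Q(v)\},\qquad\mathcal C/K1\cong\Lambda^2V.$$
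Thus a functional $\beta$ on $\mathcal C$ is the same as a bilinear form $\beta(v,v')=\beta(vv')$ satisfying $\beta(v,v)=\lambda Q(v)$ for a scalar $\lambda$. This scalar is $\beta(1)$.

The element $e$ acts on $\mathcal C$ by the Leibniz rule. Define an invariant functional by $\varphi(vv')=\langle v,v'\rangle$. It vanishes on $1$.

We recall the standard identification
$$\tilde{\mathfrak g}:=\operatorname{Lie}(\mathrm{Spin}(V))=\ker\varphi.$$
The root subgroups of $\mathrm{Spin}(V)$ are $\{1+tv_iv_j\}$ for $i\ne\pm j$, with the index $0$ allowed in type $B$. The cocharacter $y\in\Gamma_\ell$ is
$$t\mapsto t^{-\frac12\sum y_i}\prod_{i=1}^\ell(t^{y_i}v_iv_{-i}+v_{-i}v_i).$$
Its derivative is
$$\sum_iy_iv_iv_{-i}+\Big(\tfrac12\sum_iy_i\Big)1.\tag{9}$$
These derivatives and the root vectors together span $\ker\varphi$.

### 5.3. Graded normal forms

We use the explicit form of Hesselink's modules ([H, §3]; see [X, Proposition 2.3]), indexed as follows. Each summand is $U=E\oplus F$, where $E$ has basis $(x_i)$ and $F$ has basis $(y_i)$.

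| $U$ | $(a,b)$ | range of $x_i$ | range of $y_i$ | $Q(x_0)$ |
|---|---|---|---|---|
| $W(m)$ | $(m-1,0)$ | $-a\le i\le b$ | $-b\le i\le a$ | $0$ |
| $W_l(m)$ | $(l-1,m-l)$ | $-a\le i\le b$ | $-b\le i\le a$ | $1$ |
| $D(m)$ | $(m-1,0)$ | $-a\le i\le0$ | $1\le i\le a$ | $1$ |

We have $ex_i=x_{i+1}$ and $ey_i=y_{i+1}$, where vectors above the given range are zero. The only nonzero pairings of basis vectors are $\langle x_i,y_{-i}\rangle=\langle y_{-i},x_i\rangle=1$. The form $Q$ vanishes on all basis vectors other than $x_0$.

In type $D$, take the pairs $(x_i,y_{-i})$ as the hyperbolic pairs $(v_j,v_{-j})$, replacing $x_0$ by $x_0+y_0$ in each $W_l(m)$. This agrees with our convention for very even elements. Since $y_0^2=0$, we have
$$\zeta:=\sum_{j=1}^\ell v_jv_{-j}=\sum_U\sum_ix_iy_{-i}\in\mathcal C.$$

In both types, give $x_i$ and $y_i$ degree $i$. This grading comes from a cocharacter of $\mathrm{SO}(V)$, so it grades $\mathcal C$ and every $\mathfrak g$. The operator $e$ has degree one. The elements $1$ and $\zeta$ have degree zero, and $\varphi$ vanishes in nonzero degrees.

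### 5.4. The invariant hyperplane and the invariant lines

**Proposition 5.** *Let $k\ge1$.*

(a) *The functional $\varphi$ is nonzero on the kernel of $e^k$ in $\mathcal C$ if and only if $k\ge\kappa$.*

(b) *We have $1\in e^k\mathcal C$ if and only if $k<\rho$.*

(c) *In type $D$, for $\alpha,\gamma\in K$, we have $\alpha1+\gamma\zeta\in e^k\mathcal C$ if and only if*
$$(\alpha=0\text{ or }k<\rho)\quad\text{and}\quad(\gamma=0\text{ or }k<\kappa).$$

*Proof.* (a) It suffices to consider elements of degree zero. The map $\mathcal C\to\Lambda^2V$ is bijective in degree $k$, and $\varphi$ factors through it. So we may work in $\Lambda^2V$.

Decompose $\Lambda^2V$ according to the subspaces $E$ and $F$ of all the summands. The functional $\varphi$ vanishes on every piece except the pieces $E\otimes F$ with $E$ and $F$ from the same summand $U$.

A degree-zero element of such a piece is $\sum_ih(i)\,x_i\otimes y_{-i}$. Here $h$ is a function on the $m$-element interval $[-a,b]$, and we impose $h(0)=0$ if $U=D(m)$. In its image under $e^k$, the coefficient of $x_{i+k}\otimes y_{-i}$ is
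$$\sum_j\binom kjh(i+j)\qquad(-a\le i\le b-k).$$
So the element is killed by $e^k$ exactly when $h\in\mathcal P_k([-a,b])$. Its image under $\varphi$ is $\sum_ih(i)$. Lemma 4(a) and (b) now give (a).

(b), (c). Let $\mathcal B_k$ be the space of functionals on $\mathcal C$ that vanish on $e^k\mathcal C$ and in all nonzero degrees. A degree-zero element lies in $e^k\mathcal C$ exactly when it is killed by $\mathcal B_k$. For bilinear forms, vanishing on $e^k\mathcal C$ means that
$$\sum_j\binom kj\beta(e^jv,e^{k-j}v')=0\quad\text{for all }v,v'\in V.\tag{10}$$
It suffices to prove the following four statements. Everything involving $\zeta$ concerns type $D$ only.

*(i) If $k<\rho$, then $\beta(1)=0$ for all $\beta\in\mathcal B_k$.*

Choose $U$ with $\rho(U)=\rho>1$. Then $Q(x_0)=1$ in $U$. Define $f(i)=\beta(x_i,x_{-i})$ on $[-a,a]$. This function is even, because the $x_i$ commute in the Clifford algebra. It vanishes for $|i|>b$, and $f(0)=\beta(1)$. Equation (10) for the pairs $(x_i,x_{-i-k})$ says that $f\in\mathcal P_k([-a,a])$. Lemma 4(c) forces $f(0)=0$.

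*(ii) If $k<\kappa$, then $\beta(\zeta)=0$ for all $\beta\in\mathcal B_k$.*

In each summand define $g(i)=\beta(x_i,y_{-i})$. Equation (10) for the pairs $(x_i,y_{-i-k})$ says that $g\in\mathcal P_k([-a,b])$. By Lemma 4(a), $g$ has sum zero. Now add over the summands.

*(iii) If $k\ge\rho$, some $\beta\in\mathcal B_k$ has $\beta(1)=1$ and $\beta(\zeta)=0$.*

For each summand with $Q(x_0)=1$, choose $f$ as in Lemma 4(c). For each $W(m)$, take $f=0$. Within each summand put
$$\beta(x_i,x_{-i})=f(i),\qquad\beta(y_{-i},x_i)=1,$$
and let all other values on basis vectors be zero. Then $\beta(v,v)=Q(v)$ and $\beta(\zeta)=0$. Equation (10) holds on $E\times E$ by the choice of $f$. It holds on $F\times E$ because there $\beta$ is the invariant polar form. On all other pairs it is trivial.

*(iv) If $k\ge\kappa$, some $\beta\in\mathcal B_k$ has $\beta(1)=0$ and $\beta(\zeta)=1$.*

Choose a summand with $\tau(m)=\kappa$, and a function $g\in\mathcal P_k([-a,b])$ with sum $1$. On that summand put
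$$\beta(x_i,y_{-i})=\beta(y_{-i},x_i)=g(i),$$
and let all other values be zero. This form is alternating, satisfies (10), and has $\beta(\zeta)=1$. ∎

By Lemma 1 and Proposition 5(a), (b),
$$[\mathcal C]=[\Lambda^2V]+\partial_\rho,\qquad[\tilde{\mathfrak g}]=[\mathcal C]-\partial_\kappa.$$
Together with (2), this proves Theorem B(1).

### 5.5. The half-spin groups

Assume type $D$ with $\ell$ even. Let $Z_Y$ be the kernel of $\tilde{\mathfrak g}\to\mathfrak g_Y$. It is the kernel of $\Gamma_\ell\otimes K\to Y\otimes K$, so it is spanned by the image of $\Gamma_\ell\cap2Y$. By (9),
$$Z_{\mathbb Z^\ell}=K1,\qquad Z_{\Gamma_\ell^+}=K\big(\zeta+\tfrac\ell2\big),\qquad Z_{\Gamma_\ell^-}=K\big(\zeta+\tfrac\ell2+1\big).\tag{11}$$

Fix $k\ge1$ and put $t_k(Y)=\dim(Z_Y\cap e^k\mathcal C)$. We claim that
$$\operatorname{rank}(e^k\text{ on }\mathfrak g_Y)=c_k-t_k(Y)-t_k(Y^*),\tag{12}$$
where $c_k$ does not depend on $Y$.

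The map $\tilde{\mathfrak g}\to\mathfrak g_Y$ is bijective in every nonzero degree. So for $i\ne0,-k$, the rank of $e^k$ on the part of degree $i$ does not depend on $Y$.

For $i=-k$, we have $\tilde{\mathfrak g}_{-k}=\mathcal C_{-k}$. The rank is therefore $\dim e^k\mathcal C_{-k}-t_k(Y)$.

For $i=0$, the transposed map is, by (2), the map from degree $-k$ to degree $0$ of $\mathfrak g_{Y^*}$. Its rank is $\dim e^k\mathcal C_{-k}-t_k(Y^*)$. This proves (12).

By Proposition 5(c), the intersections of $e^k\mathcal C$ with the lines $K1$, $K\zeta$ and $K(\zeta+1)$ have dimensions
$$\mathbf 1_{k<\rho},\qquad\mathbf 1_{k<\kappa},\qquad\mathbf 1_{k<\min(\rho,\kappa)}$$
respectively. Compare (12) for $Y=\Gamma_\ell^\pm$ with (12) for $Y=\mathbb Z^\ell$. Using (3) and (11), we obtain
$$[\mathfrak g]-[\Lambda^2V]=\begin{cases}2\partial_\rho-2\partial_\kappa&4\mid\ell,\ G=H^+,\\ 2\partial_\rho-2\partial_{\min(\rho,\kappa)}&4\mid\ell,\ G=H^-,\\ 2\partial_\rho-\partial_\kappa-\partial_{\min(\rho,\kappa)}&\ell\equiv2\pmod4.\end{cases}\tag{13}$$

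If $e$ is very even, then $\rho=1<\kappa$.

If $e$ is not very even, then $\rho\ge\kappa$. This is clear if some summand has odd $m$. Otherwise there is a summand $U=W_l(m)$ with $m$ even. Then $m-l<m/2<l$, so $\rho(U)$ does not divide $m/2$. Hence $\rho\ge\tau(m)\ge\kappa$.

Substituting these two cases into (13) gives Theorem B(2). ∎

## 6. An example: triality

The following table lists the Jordan block sizes given by the theorems for some elements in type $D_4$. Exponents denote multiplicities.

| element | $\mathrm{SO}_8$ | $H^+$ | $H^-$ | $\mathrm{Spin}_8$, $\mathrm{PSO}_8$ |
|---|---|---|---|---|
| $u$: $W(4)$ | $2^2,4^6$ | $1^2,2^3,4^5$ | $2^2,4^6$ | $1,2^2,3,4^5$ |
| $u$: $V(4)\perp V(2)\perp W(1)$ | $1^2,2^3,4^5$ | $2^2,4^6$ | $2^2,4^6$ | $1,2^2,3,4^5$ |
| $e$: $W(4)$ | $3^4,4^4$ | $1^2,3^6,4^2$ | $3^4,4^4$ | $1,3^5,4^3$ |
| $e$: $W_3(3)\perp W(1)$ | $1^2,3^6,4^2$ | $3^4,4^4$ | $3^4,4^4$ | $1,3^5,4^3$ |

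These elements are regular in Levi subgroups or subalgebras of type $A_3$. Triality permutes the three classes of such Levi subgroups, and it also permutes $\mathrm{SO}_8$, $H^+$ and $H^-$. The table has the symmetry that this requires. The proofs do not use triality, so this is an independent check on the formulas.
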